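\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Vn}{{\mathcal V}_n}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trip}{|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Charge Transfer Models with Scaling-Critical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $L^1\to L^\infty$ decay estimate for charge transfer Hamiltonians is established for a scaling-critical class of potentials in every dimension $n\ge3$. For $n=3$ the class is $L^{3/2,1}$. For $n\ge4$ it asks for only $(n-3)/2$ derivatives in $L^2$. This number is optimal, and the result appears to be new even for one stationary potential. We also show that the estimate fails for two small moving potentials in the global Kato class, although it holds for one.
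\end{abstract}

\section{Introduction}

We study the pointwise decay of solutions of
\begin{equation}\label{eq:model}
i\partial_t\psi=H(t)\psi,\qquad H(t)=H_0+\sum_{j=1}^mV_j(x-v_jt),\qquad H_0=-\tfrac12\Delta,
\end{equation}
on $\R^n$, $n\ge3$. For a stationary operator $H=H_0+V$ the estimate in question is
\begin{equation}\label{eq:stat}
\|e^{-itH}P_c(H)\|_{1\to\infty}\les|t|^{-n/2},
\end{equation}
where $P_c$ projects onto the continuous spectrum and $\|\cdot\|_{p\to q}$ is the norm from $L^p$ to $L^q$. It is unchanged by the scaling $V\mapsto a^{-2}V(\cdot/a)$, so one would like hypotheses with the same invariance.

The first general proofs of \eqref{eq:stat} are due to Journ\'e, Soffer and Sogge~\cite{JSS} and Yajima~\cite{Ya1}. For $n=3$, following work of Rodnianski and Schlag~\cite{RS} on small potentials, Beceanu and Goldberg~\cite{BG} proved it when $H$ has no eigenvalue or resonance in $[0,\infty)$ and $V\in\mathcal K_0$. This is the closure of the bounded compactly supported functions in the global Kato norm
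\[
\|V\|_{\mathcal K}=\sup_x\int\frac{|V(y)|}{|x-y|}\,dy .
\]
For $n\ge4$ some smoothness is needed: Goldberg and Visan~\cite{GV} showed that \eqref{eq:stat} fails at short times for some compactly supported $V\in C^\alpha$, for any $\alpha<\frac{n-3}2$. Cardoso, Cuevas and Vodev~\cite{CCV1} treated $\alpha>\frac{n-3}2$ for $n=4,5$, and Erdo\u gan and Green~\cite{EG} treated $\alpha=\frac{n-3}2$ for $n=5,7$. The results known to us in general dimension \cite{JSS,Ya1,CCV2} do not reach this threshold.

The scattering theory of \eqref{eq:model} goes back to Yajima~\cite{Ya2} and Graf~\cite{Gr}. Rodnianski, Schlag and Soffer~\cite{RSS} proved that scattering states decay from $L^1\cap L^2$ to $L^2+L^\infty$. Cai~\cite{Ca} obtained the $L^1\to L^\infty$ estimate for compactly supported or rapidly decaying potentials with $V_j,\nabla V_j\in L^\infty$ and $\widehat V_j\in L^1$. Later work includes Strichartz estimates \cite{Ch,DSY}, one-dimensional models \cite{CM}, and high-frequency bounds for other time-dependent potentials \cite{SW}. To our knowledge, Cai's hypotheses for the $L^1\to L^\infty$ estimate have not been weakened. We replace them with the following class.

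\begin{defi}\label{def:class}
A real function $A$ on $\R^3$ is a {\em profile} if $\|A\|_1+\|A\|_\infty\le1$. For $n\ge4$, a real function $A$ on $\R^n$ is a profile if either
\begin{enumerate}
\item[(i)] $A$ is supported in the unit ball and $\|A\|_{H^{(n-3)/2}}\le1$, or
\item[(ii)] $\|A\|_1+\|\widehat A\|_1\le1$.
\end{enumerate}
The space $\Vn$ consists of the sums
\begin{equation}\label{eq:atomic}
V(x)=\sum_\nu c_\nu a_\nu^{-2}A_\nu\big((x-y_\nu)/a_\nu\big)
\end{equation}
with profiles $A_\nu$, $a_\nu>0$, $y_\nu\in\R^n$, $c_\nu\in\R$ and $\sum|c_\nu|<\infty$. Its norm is the infimum of $\sum|c_\nu|$.
\end{defi}

The norm is scale invariant, $\Vn\subset L^{n/2,1}$, and real $C_c^\infty$ functions are dense in $\Vn$. Decomposition into level sets shows that $\mathcal V_3$ is the real Lorentz space $L^{3/2,1}$. A dyadic partition of unity shows that a real $V$ lies in $\Vn$ if, for some $\eps>0$,
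\[
\la x\ra^{\frac12+\eps}V\in H^{\frac{n-3}2},\qquad\text{or}\qquad
|\partial^\beta V(x)|\les\la x\ra^{-2-\eps-|\beta|}\ \text{ for }|\beta|\le\lceil\tfrac{n-3}2\rceil .
\]

For $V_j\in\Vn$ the operator $H_j=H_0+V_j$ has finitely many negative eigenvalues. The corresponding eigenfunctions, called bound states, are bounded and decay exponentially~\cite{Si}. The endpoint Strichartz estimate~\cite{KT} gives a unitary propagator $U(t,s)$ for \eqref{eq:model}, which depends continuously on $V_j\in L^{n/2}$. We write $U(t)=U(t,0)$.

\begin{defi}\label{def:ct}
We call \eqref{eq:model} a {\em critical charge transfer model} if the $v_j$ are distinct and the following hold for every $j$.
\begin{enumerate}
\item $V_j\in\Vn$.
\item Zero is neither an eigenvalue nor a resonance of $H_j$. That is, $H_jg=0$ has no nonzero distributional solution in $L^{2n/(n-2)}$.
\item For every bound state $u$ of $H_j$ and every $k\ne j$,
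\[
\int_0^\infty\!\!\int|V_k(x+(v_j-v_k)t)|\,|u(x)|\,dx\,dt<\infty .
\]
\end{enumerate}
\end{defi}

\begin{remark}
Condition 3 is void if $m=1$ or if there are no bound states. It holds if each $V_k$ is the sum of an $L^1$ function and one that is $O(\la x\ra^{-1-\eps})$. For arbitrary $V_k\in\Vn$ it holds for almost every choice of velocities. Indeed, its average over the direction of $v_j-v_k$ is a multiple of $\int(|V_k|*|x|^{1-n})|u|$, and $|V_k|*|x|^{1-n}\in L^n$.
\end{remark}

The Galilean transforms act on functions of space and time by
\[
(\g_vF)(t,x)=e^{i(v\cdot x-|v|^2t/2)}F(t,x-vt).
\]
They commute with $i\partial_t-H_0$, and $\g_v\g_{v'}=\g_{v+v'}$. The next notion is from~\cite{RSS}.

\begin{defi}\label{def:ao}
The datum $\psi_0$ is {\em asymptotically orthogonal} to the bound states if $\la U(t)\psi_0,(\g_{v_j}u)(t)\ra\to0$ as $t\to+\infty$, for every $j$ and every bound state $u$ of $H_j$.
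\end{defi}

The first assertion of our main theorem makes this meaningful for $\psi_0\in L^1$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $V_1,\dots,V_m\in\Vn$. Then
\begin{equation}\label{eq:apriori}
\|U(t)\|_{1\to\infty}\les1+t^{-n/2},\qquad t>0 .
\end{equation}
If \eqref{eq:model} is a critical charge transfer model and $\psi_0\in L^1$ is asymptotically orthogonal to the bound states, then
\begin{equation}\label{eq:main}
\|U(t)\psi_0\|_\infty\les t^{-n/2}\|\psi_0\|_1,\qquad t>0 .
\end{equation}
\end{theorem}

This contains Cai's $L^1\to L^\infty$ theorem, since his potentials satisfy $V_j,\widehat V_j\in L^1$. As $P_c(H)$ is bounded on $L^1$, the case $m=1$ gives the following.

\begin{cor}\label{cor:stat}
If $n\ge3$, $V\in\Vn$, and zero is neither an eigenvalue nor a resonance of $H_0+V$, then \eqref{eq:stat} holds. In particular this applies to compactly supported $V\in H^{(n-3)/2}$, and so to $V\in C_c^{(n-3)/2}$ in every odd dimension.
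\end{cor}

By \cite{GV}, the index $\frac{n-3}2$ cannot be lowered. We do not decide the case of the H\"older space $C_c^{(n-3)/2}$ for even $n$. In dimension three the limits of Theorem~\ref{thm:main} are as follows.

\begin{theorem}\label{thm:sharp}
Let $n=3$.
\begin{enumerate}
\item[(a)] For each $q>1$, \eqref{eq:stat} fails for some real potentials of arbitrarily small norm in $L^{3/2,q}\cap L^{3/2}$.
\item[(b)] There are bounded real $V_\pm\in\mathcal K_0$ of arbitrarily small Kato norm for which, with velocities $\pm e_1$, one has $\sup_{t>0}t^{3/2}\|U(t)\|_{1\to\infty}=\infty$.
\item[(c)] Let $\frac56<\beta<1$. There is a model with $v_1\neq v_2$, $V_1\in C_c^\infty$ and $|V_2|\les\la x\ra^{-\beta}$ that satisfies conditions 1 and 2, and has an asymptotically orthogonal $\psi_0\in L^1\cap L^2$ with $\|U(t)\psi_0\|_\infty\gtrsim t^{-1/2-\beta}$ for large $t$.
\end{enumerate}
\end{theorem}

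In (b), each $H_0+V_\pm$ has no eigenvalues and satisfies \eqref{eq:stat}. Thus the theorem of \cite{BG} does not extend to charge transfer models. Part (c) shows that condition 3 cannot be dropped.

The main step towards Theorem~\ref{thm:main} needs no spectral hypothesis.

\begin{prop}\label{prop:key}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $\sum_{j=1}^m\|V_j^0\|_{\Vn}\le\eps_0$ and let $W_j\in C_c^\infty$ be real. Let $\chi\in C^\infty(\R;[0,1])$ satisfy $|\chi'|\le10$ and vanish outside a union $J$ of two intervals of length $2$. Then the propagator $U_\chi$ of $H_0+\sum_j(V_j^0+\chi(t)W_j)(x-v_jt)$ satisfies
\[
\|U_\chi(t,s)\|_{1\to\infty}\le C|t-s|^{-n/2},
\]
with $C$ independent of $s,t,\chi$ and the velocities.
\end{prop}

For $n\ge4$ we prove this by a bootstrap, after integrating by parts in time the frequencies of the potential above $s^{-1/2}$. For $n=3$ that method is not available for $L^{3/2,1}$. Instead we follow a spherical wave for as long as it is scattered at rapidly increasing distances. Every other scattering produces an integrable source, from which the construction restarts.

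Section 2 contains the cancellation lemmas and Section 3 proves Proposition~\ref{prop:key}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections 4 and~5.

\section{Cancellation Lemmas}

For a time-dependent potential put $\widetilde V(s)=e^{isH_0}V(s)e^{-isH_0}$. We have
\begin{equation}\label{eq:weyl}
e^{isH_0}e^{i\xi\cdot x}e^{-isH_0}\delta_y=e^{i\xi\cdot y-is|\xi|^2/2}\,\delta_{y-s\xi}.
\end{equation}
This gives the cancellation lemma of \cite{JSS},
\begin{equation}\label{eq:jss}
\|\widetilde V(s)\|_{1\to1}\le\|\widehat{V(s)}\|_1 .
\end{equation}
Integration in $s$ gains $3/2$ derivatives. The polar coordinates below are those of Yajima's treatment of the first term of the wave operator~\cite{Ya1}; see also the improved cancellation lemma of \cite{SW}. We need a truncated version.

\begin{lemma}\label{lem:int}
Let $n\ge4$ and let $A$ be a smooth profile of type (i). Let $V(s)$ be the part of $A(x-y_0-vs)$ with frequencies $|\xi|\ge s^{-1/2}$. Then $\|\int_I\widetilde V(s)\,ds\|_{1\to1}\le C_n$ for every interval $I\subset(0,1]$.
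\end{lemma}

\begin{proof}
Conjugating by a translation and a modulation, we may take $y_0=v=0$. We may also take $I=[s_1,s_2]$. Apply the operator to $\delta_y$, use \eqref{eq:weyl}, and substitute $\xi=\lambda\omega$, $s=r/\lambda$ with $|\omega|=1$. The mass of the result is at most
\begin{equation}\label{eq:polar}
\int_{S^{n-1}}\int_0^\infty\Big|\int_{I_r}g_\omega(\lambda)e^{-i\lambda(r-r_0)/2}\,d\lambda\Big|\,dr\,d\omega ,
\end{equation}
where $g_\omega(\lambda)=\lambda^{n-2}\widehat A(\lambda\omega)$, $r_0=2y\cdot\omega$, and
\[
I_r=\{\lambda:\ \max(1/r,r/s_2)\le\lambda\le r/s_1\}\subset[1,\infty).
\]
By the Carleson--Hunt theorem \cite{Car,Hu}, the supremum over intervals $I'$ of $|\int_{I'}g(\lambda)e^{i\lambda r}d\lambda|$ has $L^2(dr)$ norm $\les\|g\|_2$. So the region $|r-r_0|\le1$ contributes $O(\|g_\omega\|_{L^2(1,\infty)})$ to the $r$ integral.

For $|r-r_0|>1$ integrate by parts once in $\lambda$ and apply Cauchy--Schwarz against $|r-r_0|^{-1}$. The term containing $g_\omega'$ is handled by the same theorem. The boundary terms are values of $g_\omega$ at $\lambda=r/s_1$, $r/s_2$ or $1/r$, with $\lambda\ge1$. In each case $|dr/d\lambda|\le1$, so their $L^2(dr)$ norms are at most $\|g_\omega\|_{L^2(1,\infty)}$. Hence \eqref{eq:polar} is
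\[
\les\int_{S^{n-1}}\|g_\omega\|_{H^1(1,\infty)}\,d\omega
\les\Big(\int_{|\xi|\ge1}\big(|\widehat A|^2+|\nabla\widehat A|^2\big)|\xi|^{n-3}\,d\xi\Big)^{1/2}\les1 .\qedhere
\]
\end{proof}

In the rest of this section $n=3$. The cancellation now comes from convexity.

\begin{lemma}\label{lem:vdc}
Let $I\subset(0,t)$ be a compact interval and $\rho>0$. Suppose that $\theta_1,\theta_2$ are convex, with $\theta_1'\ge\rho^2/2$ and $\theta_2'\ge0$, on the intervals where they are evaluated below. Then
\[
\Big|\int_Is^{-3/2}(t-s)^{-1/2}e^{i\theta_1(1/s)+i\theta_2(1/(t-s))}\,ds\Big|\les\rho^{-1}t^{-1/2}.
\]
\end{lemma}

\begin{proof}
The substitution $q^2=(t-s)/s$ turns the integral into
\begin{equation}\label{eq:subst}
\frac2t\int e^{i\phi(q)}\,dq,\qquad\phi(q)=\theta_1\Big(\frac{1+q^2}t\Big)+\theta_2\Big(\frac{1+q^{-2}}t\Big).
\end{equation}
A convex nondecreasing function of a convex function is convex. Therefore $\phi-\rho^2q^2/2t$ is convex, and van der Corput's lemma applies.
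\end{proof}

Let $GF(t)=\int_0^te^{-i(t-s)H_0}F(s)\,ds$. Write $G=G^\sharp+G^\flat$, where $G^\sharp$ and $G^\flat$ carry the weights $(t-s)/t$ and $s/t$ in the integral. All three operators commute with $\g_v$. For $\alpha=(v,z,\rho)\in\R^3\times\R^3\times[0,\infty)$ define the {\em elementary source}
\[
e_\alpha=\g_v[k_\rho(t)\delta_z(x)],\qquad k_\rho(t)=(2\pi i)^{-1/2}\rho\,t^{-3/2}e^{i\rho^2/2t}1_{t>0}\ \ (\rho>0),\qquad k_0=\delta_0 .
\]
The parameter $\rho$ plays the role of the path length in \cite{RS,BG}. Integrals involving $k_\rho$, $\rho>0$, are improper at $0$ and converge by an integration by parts. A spatial translate of an elementary source is a unimodular multiple of another one.

Take $\theta_2(\sigma)=t^2|\xi|^2\sigma/2$ in Lemma~\ref{lem:vdc} and let $t\to\infty$. This gives $|\int_Ik_\rho(s)e^{is|\xi|^2/2}ds|\les1$, and hence
\begin{equation}\label{eq:FLinf}
|\widehat{Ge_\alpha}(t,\xi)|\les1 ,
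\end{equation}
also when $k_\rho$ is truncated to an interval. From \eqref{eq:subst} and the classical formula $\int_0^\infty e^{i(\rho q-r/q)^2/2t}dq=(2\pi it)^{1/2}/2\rho$ we get
\begin{equation}\label{eq:Phi}
\Phi_\alpha:=G^\sharp e_\alpha=\g_v\big[(2\pi it)^{-3/2}e^{i(\rho+|x-z|)^2/2t}\big].
\end{equation}
To view this wave from a frame of velocity $v'$, put $u=v-v'$ and $d=x-z$. Expanding the square gives
\begin{equation}\label{eq:theta}
\begin{gathered}
(\g_{-v'}\Phi_\alpha)(t,x)=(2\pi it)^{-3/2}e^{i\theta(1/t)},\\
\theta(\sigma)=u\cdot z+\tfrac12(\rho^2+|d|^2)\sigma+\rho|\sigma d-u| .
\end{gathered}
\end{equation}
The function $\theta$ is convex, and
\begin{equation}\label{eq:slope}
\tfrac12(|d|-\rho)^2\le\theta'\le\tfrac12(|d|+\rho)^2 .
\end{equation}

\begin{lemma}\label{lem:pair}
For all $\alpha,\alpha'$, all $D>0$ and every Gaussian probability density $\gamma$,
\[
\Big|\int_0^D\!\!\int(\gamma*Ge_\alpha)(\tau,x)\,Ge_{\alpha'}(D-\tau,x)\,dx\,d\tau\Big|\les D^{-1/2}.
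\]
\end{lemma}

\begin{proof}
Truncate $k_\rho$ and $k_{\rho'}$ near $0$, unless they are Dirac masses. By \eqref{eq:FLinf}, the truncations can be removed by dominated convergence on the Fourier side. The free kernel is symmetric, so the integral equals
\[
\iint_{a+b<D}(D-a-b)\int\big[e^{-i(D-a-b)H_0}\gamma*e_\alpha(a)\big]\,e_{\alpha'}(b)\,dx\,da\,db .
\]
Removing the first truncation, we obtain $\int_0^D\tau\int(\gamma*\Phi_\alpha)(\tau)\,e_{\alpha'}(D-\tau)\,dx\,d\tau$. It suffices to bound this with $\Phi_\alpha$ in place of $\gamma*\Phi_\alpha$, uniformly in $\alpha$. If $\alpha'=(v',z',\rho')$, the $x$ integral is then a unimodular constant times
\[
k_{\rho'}(D-\tau)\,(\g_{v'}\Phi_\alpha)(\tau,z'+Dv').
\]
By \eqref{eq:theta} we are left with $\int\tau^{-1/2}e^{i\theta(1/\tau)}k_{\rho'}(D-\tau)\,d\tau$. For $\rho'=0$ its modulus is $D^{-1/2}$. For $\rho'>0$ apply Lemma~\ref{lem:vdc} with $s=D-\tau$ and $\theta_2=\theta$.
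\end{proof}

\section{Decay estimates for small potentials}

We now prove Proposition~\ref{prop:key}. By density, each $V_j^0$ is a series of real $C_c^\infty$ functions whose $\Vn$ norms have total sum $N\les\eps_0$. For $n\ge4$ we take a series \eqref{eq:atomic} with $C_c^\infty$ profiles and let $N$ be the sum of all the $|c_\nu|$. Fix these series. By continuity of the propagator, it suffices to prove the estimate uniformly for their partial sums. We call the resulting total potential $V(t)$. The hypotheses are invariant under translations and time reversal.

\subsection{Dimensions $n\ge4$}

Fix $T_*<\infty$ and a constant $\Lambda$ to be chosen. Let $M$ be the least constant such that
\begin{equation}\label{eq:boot}
\|e^{-i(t_1-r')H_0}U_\chi(r',r)e^{-i(r-t_0)H_0}\|_{1\to\infty}\le Me^{\Lambda|J\cap[r,r']|}(t_1-t_0)^{-n/2}
\end{equation}
whenever $t_0\le r\le r'\le t_1$ and $0<t_1-t_0\le T_*$. The Dyson series and \eqref{eq:jss} show that $M<\infty$. We will prove $M\le2$, which suffices because $|J|\le4$.

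Normalize $t_0=0$, $t_1=T$, and suppose first that $r<T/2$. Put $r_1=\min(r',T/2)$. For $s>0$ write $V(s)=V_{\rm sm}+V_{\rm lo}+V_{\rm hi}$ as follows.
\begin{itemize}
\item Terms of \eqref{eq:atomic} with $a_\nu^2\le s$ go into $V_{\rm sm}$.
\item For terms of type (i) with $a_\nu^2>s$, the frequencies $|\xi|\ge s^{-1/2}$ go into $V_{\rm hi}$.
\item Everything else, including the $\chi W_j$, goes into $V_{\rm lo}$.
\end{itemize}
A profile of type (i) satisfies $\|\widehat A\|_{L^1(|\xi|\le\mu)}\les\mu^{3/2}$ and $\|\widehat A\|_{L^2(|\xi|\ge\mu)}\les\mu^{-(n-3)/2}$. Rescaling, we obtain
\begin{gather}
\int_0^\infty s^{-n/2}\|V_{\rm sm}(s)\|_1\,ds\les N,\label{eq:sm}\\
\|\widehat{V_{\rm lo}(s)}\|_1\le h(s)+C_W1_J(s),\qquad\int_0^\infty h\les N,\label{eq:lo}\\
\|V_{\rm hi}(s)\|_2\les s^{\frac n4-1}\sum_{a_\nu^2>s}|c_\nu|(s/a_\nu^2)^{1/4}.\label{eq:hi}
\end{gather}
Let $B(s)=\int_s^{r_1}\widetilde V_{\rm hi}(s')\,ds'$. Lemma~\ref{lem:int} and scaling give $\|B(s)\|_{1\to1}\les N$. Moreover
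\[
\|B(s)\|_{1\to2}\le\int_s^\infty\|V_{\rm hi}(s')\|_2\,(s')^{-n/2}\,ds'\les Ns^{-n/4},
\]
so \eqref{eq:hi} yields
\begin{equation}\label{eq:hihi}
\int_0^{r_1}\|V_{\rm hi}(s)e^{-isH_0}B(s)\|_{1\to1}\,ds\les N^2 .
\end{equation}

Put $\cU(s)=e^{-i(T-r')H_0}U_\chi(r',s)e^{-isH_0}$. Then $\cU'=i\,\cU\widetilde V$, and therefore
\begin{equation}\label{eq:nf}
\frac d{ds}\big[\cU(1+iB)\big]=i\,\cU(\widetilde V_{\rm lo}+\widetilde V_{\rm sm})(1+iB)-\cU\widetilde V_{\rm hi}B .
\end{equation}
We integrate over $[r,r_1]$. For the term with $V_{\rm lo}$ use \eqref{eq:boot}, \eqref{eq:jss}, \eqref{eq:lo} and
\[
\int_r^{r'}1_J(s)e^{\Lambda|J\cap[s,r']|}\,ds\le\Lambda^{-1}e^{\Lambda|J\cap[r,r']|}.
\]
The other two terms begin with $\cU(s)e^{isH_0}$. This operator is bounded by \eqref{eq:boot} with $t_0=s$, and $T-s\ge T/2$. What stands to its right is bounded on $L^1$, integrably in $s$, by \eqref{eq:sm} and \eqref{eq:hihi}. Since $B(r_1)=0$ and we may assume $N\le1$, we conclude that
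\[
\|\cU(r)-\cU(r_1)\|_{1\to\infty}\les(N+C_W/\Lambda)\,Me^{\Lambda|J\cap[r,r']|}T^{-n/2}.
\]

At this cost we have reduced to the case $r=r'$ or $r\ge T/2$. In the second case, transposition and time reversal let us move $r'$ down to $r$ at the same cost. For $r=r'$ the operator in \eqref{eq:boot} is $e^{-iTH_0}$. Thus $M\le1+C_n(N+C_W/\Lambda)M$. For small $\eps_0$ and large $\Lambda$ this gives $M\le2$. \qed

\subsection{Dimension three: a single scattering}

Fix $p=7/2$; what matters is that $3<p<4$. For $P>0$ put
\[
\Omega_P=\{P/2<|x|\le P\},\qquad[V]_P=P^{\frac3p-1}\|V\|_{p'},\qquad\kappa_P(t)=Pt^{-3/2}\min(1,t/P^2)^{2/p}.
\]
For functions on $(0,\infty)$ let $\|\kappa\|_*=\|\kappa\|_1+\|t\kappa\|_\infty$. Then $\|\kappa_P\|_*$ is finite and independent of $P$.

\begin{defi}
Let $V$ be bounded and supported in $\Omega_P$. A {\em packet} of scale $P$, velocity $v$ and envelope $V$ is a source $F=\g_v[V(x)b(t,x)]$ on $t>0$ with the following two properties.
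\begin{enumerate}
\item[(P1)] For $x\in\Omega_P$, $t>0$, $r\ge0$ and compact intervals $I\subset(0,t)$,
\[
|b(t,x)|\le t^{-3/2},\qquad\Big|\int_I(t-s)^{-1/2}e^{ir^2/2(t-s)}b(s,x)\,ds\Big|\le P^{-1}t^{-1/2}.
\]
\item[(P2)] $F=\int e_{(v,z,\rho)}\,d\mu(z,\rho)$ for a complex measure $\mu$ on $\Omega_P\times[P/3,2P]$ with $\|\mu\|\le[V]_P$.
\end{enumerate}
\end{defi}

The fundamental solution $w_\emptyset=(2\pi it)^{-3/2}e^{i|x|^2/2t}$ is invariant under $\g_v$. By Lemma~\ref{lem:vdc}, $V(x-vt)w_\emptyset$ is an absolute constant times a packet, with $\rho=|z|$ in (P2).

\begin{lemma}\label{lem:morrey}
Let $F$ be a packet as above and $w=G^\sharp F$. For every ball $\mathcal B$ of radius $R\ge P$,
\[
\|w(t)\|_{L^p(\mathcal B)}\les[V]_P\,t^{-3/2}R^{3/p}\min\big(1,t/(PR)\big)^{2/p}.
\]
\end{lemma}

\begin{proof}
We may take $v=0$. By (P2) and \eqref{eq:Phi}, $|w|\le[V]_Pt^{-3/2}$, which gives the bound with $1$. For the other bound, fix $b$, truncated near $s=0$, and regard $w$ as a linear function of $V$. By (P1),
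\[
\|w(t)\|_\infty\les P^{-1}t^{-3/2}\|V\|_1 .
\]
Next use $e^{-i\tau H_0}=2(2\pi i\tau)^{-1/2}\int_0^\infty e^{ir^2/2\tau}\cos(r\sqrt{-\Delta})\,dr$. It gives
\[
w(t)=\int_0^\infty\cos(r\sqrt{-\Delta})f_r\,dr,\qquad|f_r|\les P^{-1}t^{-1/2}|V| ,
\]
where the bound follows from (P1) and the monotonicity of the weight $(t-s)/t$. By Huygens' principle, the integrand is supported in $||x|-r|\le P$. So each $x$ sees an $r$ interval of length at most $2P$, and $\mathcal B$ sees one of length at most $4R$. By Cauchy--Schwarz,
\[
\|w(t)\|_{L^2(\mathcal B)}\les(PR)^{1/2}P^{-1}t^{-1/2}\|V\|_2 .
\]
Interpolation gives $\|w(t)\|_{L^p(\mathcal B)}\les P^{-1}t^{-3/2}(t^2PR)^{1/p}\|V\|_{p'}$, uniformly in the truncation. This is the remaining bound.
\end{proof}

\begin{lemma}\label{lem:step}
Let $F,w$ be as above. Let $R\ge2^8P$, let $V'$ be bounded and supported in $\Omega_R$, and let $v'\in\R^3$. Then
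\[
V'(x-v't)\,w=C[V]_PF'+E,\qquad\|E(t)\|_1\les[V]_P[V']_R\,\kappa_R(t),
\]
where $C$ is absolute and $F'$ is a packet of scale $R$, velocity $v'$ and envelope $V'$.
\end{lemma}

\begin{proof}
Normalize $[V]_P=1$. For $x\in\Omega_R$ and $(z,\rho)$ in the support of $\mu$, take $\theta$ from \eqref{eq:theta} and define the even functions
\[
\vartheta(\sigma)=\theta(|\sigma|)-\tfrac12|x|^2|\sigma|,\qquad m_x(\sigma)=\int e^{i\vartheta(\sigma)}\,d\mu(z,\rho).
\]
Then $(\g_{-v'}w)(t,x)=w_\emptyset(t,x)\,m_x(1/t)$. The function $\vartheta$ is convex on each half-line, and $|\vartheta'|\le4PR$ by \eqref{eq:slope}. Fix $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\Pi$ be the Fourier multiplier $\eta(32\zeta/R^2)$, where $\zeta$ is dual to $\sigma$, and let $\Pi(\tau)$ be its kernel. Define
\[
CF'=\g_{v'}\big[V'w_\emptyset\,(\Pi m_x)(1/t)\big],\qquad E=\g_{v'}\big[V'w_\emptyset\,(m_x-\Pi m_x)(1/t)\big].
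\]

{\em Property (P1).} The function $e^{i|x|^2\sigma/2}\Pi m_x(\sigma)$ is a superposition, of bounded total mass, of exponentials with phases $\frac12|x|^2\sigma+\vartheta(\sigma-\tau)$. Each phase has slope at least $R^2/10$ and is convex on either side of $\sigma=\tau$. So Lemma~\ref{lem:vdc} gives (P1) for $C$ large.

{\em Property (P2).} The total variation of $\vartheta'$ is $O(PR)$. One integration by parts shows that, on $|\zeta|>8PR$, the Fourier transform of $e^{i\vartheta}$ is bounded by the total variation of $(\vartheta'-\zeta)^{-1}$, which is $O(PR/\zeta^2)$. Using Cauchy--Schwarz on $|\zeta|\le8PR$, we get
\[
\|\widehat m_x\|_1\les1+(PR)^{1/2}\|m_x\|_2 .
\]
By Minkowski's inequality, Lemma~\ref{lem:morrey} and $p<4$,
\[
\big\|\,\|m_x\|_2\big\|_{L^p(\Omega_R)}\les R^{3/p}\Big(\int\min\big(1,|PR\sigma|^{-4/p}\big)\,d\sigma\Big)^{1/2}\les R^{3/p}(PR)^{-1/2}.
\]
Hence $R^{-1}\int|V'(x)|\,\|\widehat m_x\|_1\,dx\les[V']_R$. For $|\zeta|\le R^2/16$ we have
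\[
w_\emptyset(t,x)e^{i\zeta/t}=(2\pi i\rho')^{-1}k_{\rho'}(t),\qquad\rho'=(|x|^2+2\zeta)^{1/2}\in[R/3,2R].
\]
Fourier inversion of $\Pi m_x$ now gives (P2).

{\em The error.} Let $\sigma=1/t>0$. The multiplier equals $1$ at $\vartheta'(\sigma)$, so
\[
(\Pi e^{i\vartheta}-e^{i\vartheta})(\sigma)=\int\Pi(\tau)\big[e^{i\vartheta(\sigma-\tau)}-e^{i\vartheta(\sigma)-i\tau\vartheta'(\sigma)}\big]\,d\tau .
\]
For vectors $a\ne0$ and $b$ one has $0\le|a+b|-|a|-a\cdot b/|a|\le|b|^2/(2|a|)$. Thus for $|\tau|<\sigma$ the bracket is $O(PR^2\tau^2/|\sigma d-u|)$. The range $|\tau|\ge\sigma$ contributes $O(R^{-2}\sigma^{-1})$. The whole expression is therefore
\[
\les\min\Big(1,\frac t{R^2}\Big(1+\frac R{|x-z-tu|}\Big)\Big)\le\min\Big(1,\frac t{R^2}\Big)^{2/p}\Big(1+\frac R{|x-z-tu|}\Big)^{2/p}.
\]
The last factor has $L^p(\Omega_R)$ norm $O(R^{3/p})$. H\"older's inequality and integration against $|\mu|$ give the bound on $E$.
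\end{proof}

\subsection{Dimension three: the parametrix}

\begin{lemma}\label{lem:param}
Let $Y_1,Y_2,\ldots\in C_c^\infty(\R^3)$ be real with $N=\sum\|Y_j\|_{\mathcal V_3}<\infty$. There is $\kappa\ge0$ with $\|\kappa\|_*\les N^2e^{CN}$ such that the following holds. Let $Y(t,x)=\sum\zeta_jY_j(x-y_j-v_jt)$ be any finite sum with $0\le\zeta_j\le1$. Then there is a measure $\mu$ with $\|\mu\|\le e^{CN}$ for which $Q=\int Ge_\alpha\,d\mu(\alpha)$ satisfies
\begin{equation}\label{eq:param}
(\partial_t+iH_0+iY)Q=\delta_{(0,0)}-\cR,\qquad\|\cR(t)\|_1\le\kappa(t)1_{t>0}.
\end{equation}
Moreover, for each real $W\in C_c^\infty$ there is $\kappa^W$, independent of $\zeta_j,y_j,v_j$, with
\begin{equation}\label{eq:WQ}
\min(1,t)\sup_y\|W(\cdot-y)Q(t)\|_1\le\kappa^W(t),\qquad\|\kappa^W\|_*<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $P\in2^{\mathbb Z}$ let $\beta_P=\sum_j\sup_yP^{3/p-1}\|Y_j\|_{L^{p'}(|x-y|\le P)}$. For a profile at scale $a$ the corresponding quantity is $\les\min((P/a)^2,(a/P)^{1-3/p})$. Since $p>3$, it follows that $\sum_P\beta_P\les N$. Put $Y_{j,P}=\zeta_jY_j(\cdot-y_j)1_{\Omega_P}$.

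A {\em chain} is a finite sequence $\pi=((j_1,P_1),\dots,(j_k,P_k))$ with $P_{i+1}\ge2^8P_i$. We define sources $F_\pi$ and waves $w_\pi=G^\sharp F_\pi$ recursively, starting from $w_\emptyset$. If $\pi'$ is $\pi$ followed by $(j,R)$, write
\[
-iY_{j,R}(x-v_jt)\,w_\pi=F_{\pi'}+E_{\pi'}
\]
by Lemma~\ref{lem:step}, with $E_{\pi'}=0$ if $\pi$ is empty. Then $F_\pi$ is a packet with envelope $Y_{j_k,P_k}$ times a scalar of modulus at most $C^k\prod_{i<k}[Y_{j_i,P_i}]_{P_i}$. The scales in a chain increase. So the sum of these moduli over all chains with a given last entry is at most $C\prod_P(1+C\beta_P)\les e^{CN}$.

Set $F=\sum_{\pi\neq\emptyset}F_\pi$ and $Q=w_\emptyset+GF$. By (P2), $Q$ has the required form. By (P1),
\begin{equation}\label{eq:Fpt}
|F(t,x)|\les e^{CN}t^{-3/2}\sum_j|Y_j(x-y_j-v_jt)| .
\end{equation}
Since $Q=\sum_\pi w_\pi+G^\flat F$, we have $-iYQ=F+\cR$ for $t>0$, where
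\[
\cR=\sum_{\pi\ne\emptyset}E_\pi-i\sum_{\pi\ne\emptyset}\ \sum_j\sum_{R<2^8P(\pi)}Y_{j,R}(x-v_jt)\,w_\pi-iYG^\flat F
\]
and $P(\pi)$ is the last scale of $\pi$. By Lemmas~\ref{lem:step} and~\ref{lem:morrey}, the first two sums have $L^1_x$ norm $\les Ne^{CN}\sum_P\beta_P\kappa_P(t)$.

For the last term, use \eqref{eq:Fpt} and expand each $Y_j$ as in \eqref{eq:atomic}. Let $A,A'$ be any translates of rescaled profiles at scales $a,a'$, and put $\ell^2=aa'$. Then $\|Ae^{-i\tau H_0}A'\|_{\infty\to1}\le\min(\ell^{-1},\ell^2\tau^{-3/2})$, and
\[
\int_0^t\frac st\,s^{-3/2}\min\big(\ell^{-1},\ell^2(t-s)^{-3/2}\big)\,ds\les\kappa_\ell(t).
\]
Summing gives the bound on $\cR$. The same computation with $W$ in place of $Y$, together with $\sum_\pi|w_\pi|\les e^{CN}t^{-3/2}$, gives \eqref{eq:WQ}.

Finally, each of $YQ$, $F$ and $\cR$ is the distributional limit of its restrictions to $t>\delta$ as $\delta\downarrow0$. This follows from \eqref{eq:FLinf}, (P2) and $\kappa\in L^1$ respectively. So $-iYQ=F+\cR$ holds on $\R^{1+3}$, which is \eqref{eq:param}.
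\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $n=3$]
For a point $o=(s,y)$, freeze $\chi$ at the value $\chi(s)$ and apply Lemma~\ref{lem:param} with origin $o$. As the list $Y_j$ take the terms of the series for the $V_j^0$, adding the $W_j$ only if $s\in J$. The construction is explicit, hence measurable in $o$. The error due to freezing is controlled by \eqref{eq:WQ}, and it vanishes unless $s\in J$ or $t\in J$. We obtain $(\partial_t+iH_0+iV)Q_o=\delta_o-\cR_o$ with
\[
\|\cR_o(t)\|_1\le\kappa^0(t-s)+\max(1_J(s),1_J(t))\,\kappa^1(t-s).
\]
Here $\|\kappa^0\|_*\le\frac14$ if $\eps_0$ is small, and $\|\kappa^1\|_*<\infty$. Neither function depends on $\chi$, the velocities or the partial sum.

Let $J'$ be the $1$-neighbourhood of $J$. If $s$ or $t$ lies in $J$, then $|J'\cap[s,t]|\ge\min(1,t-s)$. Therefore
\[
\|\cR_o(t)\|_1\le e^{\Lambda|J'\cap[s,t]|}\kappa(t-s),\qquad\kappa(t):=\kappa^0(t)+e^{-\Lambda\min(1,t)}\kappa^1(t).
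\]
Choose $\Lambda$ so that $\|\kappa\|_1\le\frac12$. The convolution powers satisfy $\|t\kappa^{*l}\|_\infty\le l2^{1-l}\|t\kappa\|_\infty$. Thus $\bar\kappa=\sum_{l\ge1}\kappa^{*l}$ has $\|\bar\kappa\|_*<\infty$.

Let $\cR$ act on measures on $\R^{1+3}$ by $\cR\nu=\int\cR_o\,d\nu(o)$. For Schwartz $f$ put $\nu=\sum_{l\ge0}\cR^l(\delta_0\otimes f)$. The time marginal of $|\nu|$ is at most $e^{8\Lambda}\|f\|_1(\delta_0+\bar\kappa)$, and
\begin{equation}\label{eq:rep}
\psi(t):=1_{t>0}U_\chi(t,0)f=\int Q_o(t)\,d\nu(o).
\end{equation}
Indeed, both sides vanish for $t<0$ and are mapped to $\delta_0\otimes f$ by $\partial_t+iH_0+iV$. Their difference is zero, as one sees by testing against Schwartz solutions of the backward inhomogeneous equation.

Fix $T>0$. Let $\phi$ be the solution with Schwartz datum $g$ and potential $V(T-t)$. It also has a representation \eqref{eq:rep}. The integral $\int\psi(\tau)\phi(T-\tau)\,dx$ does not depend on $\tau$ and equals $\int g\,U_\chi(T,0)f\,dx$. Integrate it over $0<\tau<T$, insert a Gaussian approximate identity, and expand both solutions in elementary sources. This is justified by \eqref{eq:FLinf}. Sources starting at times $s$ and $s'$ contribute only if $D=T-s-s'>0$, and then Lemma~\ref{lem:pair} applies. Hence
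\[
T\Big|\int g\,U_\chi(T,0)f\,dx\Big|\les\|f\|_1\|g\|_1\,\big((\delta_0+\bar\kappa)*(\delta_0+\bar\kappa)*t_+^{-1/2}\big)(T).
\]
Splitting the convolution at its midpoint shows that $\bar\kappa*t_+^{-1/2}\les\|\bar\kappa\|_*\,t^{-1/2}$. So the right side is $O(T^{-1/2}\|f\|_1\|g\|_1)$.
\end{proof}

\section{Proof of the decay estimates}

We now prove Theorem~\ref{thm:main}. As in \cite{RSS,Ca}, the solution is compared with the evolution of each $H_j$ in turn. Write $V_j=V_j^0+W_j$ as in Proposition~\ref{prop:key}, with $\eps_0$ small. Potentials and the weights $\omega_j=\omega(x-v_jt)$, where $\omega=\la x\ra^{-n}$, are understood to move with their velocities. Put $W=\sum W_j$ and $\psi(t)=U(t)\psi_0$, at first for $\psi_0\in L^1\cap L^2$.

Fix a cutoff $\chi_0$ supported in $[-1,1]$, equal to $1$ on $[-\frac12,\frac12]$, with $|\chi_0'|\le5$. Duhamel's formula has the two forms
\begin{align}
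\psi(t)&=U_\chi(t,0)\psi_0-i\int_0^tU(t,s)(1-\chi(s))W(s)U_\chi(s,0)\psi_0\,ds\label{eq:D1}\\
&=U_\chi(t,0)\psi_0-i\int_0^tU_\chi(t,s)(1-\chi(s))W(s)\psi(s)\,ds .\label{eq:D2}
\end{align}
With $\chi=\chi_0$, \eqref{eq:D1} gives $\|\psi(t)\|_{L^2+L^\infty}\les\|\psi_0\|_1$ for $t\ge\frac12$. With $1-\chi(s)=(1-\chi_0(s))(1-\chi_0(s-t))$, \eqref{eq:D2} gives
\begin{equation}\label{eq:star}
\|\psi(t)\|_\infty\les t^{-n/2}\|\psi_0\|_1+\int_{1/2<s<t}\la t-s\ra^{-n/2}\|W(s)\psi(s)\|_1\,ds .
\end{equation}
Together these prove \eqref{eq:apriori}. By density, \eqref{eq:star} and the identities below extend to all $\psi_0\in L^1$.

From now on we assume Definition~\ref{def:ct}. We use the bounded weights $\varpi(t)=\min(t,T)^{n/2}$, and all constants are independent of $T$. For $s\le t$ we have $1\le\varpi(t)/\varpi(s)\le(t/s)^{n/2}$. Splitting at $s=t/2$ shows that, for $L\ge1$,
\begin{equation}\label{eq:weight}
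\sup_{t\ge L}\int_L^t\la t-s\ra^{-n/2}\big((t/s)^{n/2}-1\big)\,ds\les L^{-1/2}.
\end{equation}
The same holds for sums over integers.

\subsection{Local decay for one potential}

We use three known facts. Here $R_0(z)=(H_0-z)^{-1}$, with boundary values taken from above.
\begin{itemize}
\item $R_0(z):L^{2n/(n+2)}\to L^{2n/(n-2)}$ is uniformly bounded and weakly continuous on $\operatorname{Im}z\ge0$ \cite{KRS,Mi}.
\item If $V\in L^{n/2}$ is real and $\lambda>0$, then $g=-R_0(\lambda)Vg$ has no nonzero solution in $L^{2n/(n-2)}$ (\cite[Lemma 1.3]{Mi}; see also \cite{IJ,IS}).
\item Let $K\in L^1(\R_+;\mathcal L(L^2))$, and suppose that $1+\int_0^\infty e^{izt}K(t)\,dt$ is invertible for $\operatorname{Im}z\ge0$. Then $\delta_0+K$ has a convolution inverse in $\delta_0+L^1(\R_+;\mathcal L(L^2))$. This is the operator-valued Paley--Wiener theorem \cite{Gp,Pr}.
\end{itemize}
Combining Wiener inversion with an artificial damping of the bound states is an idea of Beceanu~\cite{Be}.

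\begin{lemma}\label{lem:local}
$\|\omega e^{-itH_j}P_c(H_j)\omega\|_{2\to2}\les\la t\ra^{-n/2}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Drop the index $j$. Let $P_b=1-P_c$, $H^0=H_0+V^0\ge0$ and $R^0(z)=(H^0-z)^{-1}$. Put
\[
Z(t)=\omega e^{-itH^0}\omega,\qquad K(t)=iZ(t)\,\omega^{-1}(W-iP_b)\,\omega^{-1},\qquad X(t)=\omega e^{-it(H-iP_b)}\omega .
\]
Then $X$ is bounded and $X+K*X=Z$. By Proposition~\ref{prop:key}, $Z(t)$ is Hilbert--Schmidt for $t>0$ and $\|Z(t)\|\les\la t\ra^{-n/2}$. So $K$ is an integrable function with values in the compact operators.

Suppose that the Paley--Wiener condition fails at $z$. By the Fredholm alternative there is $g\ne0$ with $\omega g\in L^2$ and $g=-R^0(z)h$, where $h=(W-iP_b)g$. Then
\[
\|P_bg\|_2^2=\operatorname{Im}\la g,h\ra=-\operatorname{Im}\la R^0(z)h,h\ra\le0 ,
\]
so both sides vanish. If $\operatorname{Im}z>0$, this forces $g=0$. If $z<0$, then $g$ is a bound state with $P_bg=0$, so again $g=0$. If $z\ge0$, the first fact above and the smallness of $V^0$ in $L^{n/2}$ let us pass to the boundary in $R^0=R_0-R_0V^0R^0$. We get $g\in L^{2n/(n-2)}$ and $g=-R_0(z)Vg$. This is excluded by the second fact if $z>0$, and by condition 2 if $z=0$.

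Hence $1+K*$ is invertible on $L^\infty(\R_+;L^2)$. For $f\in L^2$, multiply $Xf+K*Xf=Zf$ by $\varpi(L+t)$. By \eqref{eq:weight}, moving this weight inside the convolution costs $O(L^{-1/2})\sup_t\varpi(L+t)\|X(t)f\|_2$. For a large fixed $L$ this is absorbed. Letting $T\to\infty$ gives $\|X(t)\|\les\la t\ra^{-n/2}$. Finally $X(t)=\omega e^{-itH}P_c\,\omega+O(e^{-t})$.
\end{proof}

\subsection{Separation of the channels}

Let $\Gamma^0$, $\Gamma_j^0$ and $\Gamma_j$ be defined like $G$, using the propagators for the moving potentials $\sum_kV_k^0$, $V_j^0$ and $V_j$ respectively. For integers $l\ge l'\ge0$, let $d_{l,l'}$ be the maximum over $j,k$ of the norm of
\[
\omega_j(\Gamma^0-\delta_{jk}\Gamma_j^0)\,\omega_k:\ L^2([l',l'+1]\times\R^n)\to L^2([l,l+1]\times\R^n).
\]

\begin{lemma}\label{lem:sep}
We have $d_{l,l'}\les\la l-l'\ra^{-n/2}$. For each fixed $h$, $d_{l+h,l}\to0$ as $l\to\infty$.
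\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:key} and unitarity. For the second, let $a,b\in L^n$ and consider $S=a(x-v_jt)\,G\,b(x-v_kt)$ on $L^2([l,l+h+1]\times\R^n)$. By \cite{KT}, $\|S\|\les\|a\|_n\|b\|_n$. We claim that $\|S\|\to0$ as $l\to\infty$ if $j\ne k$.

By density we may take $a,b\in C_c^\infty$. We may also discard the part $t-s<\delta$, which has norm $O(\delta)$. In comoving coordinates, with time measured from $l$, the kernel of $S$ is then
\[
\frac{1_{t-s\ge\delta}\,a(x)b(y)}{(2\pi i(t-s))^{n/2}}\exp\frac{i|l(v_j-v_k)+x-y+v_jt-v_ks|^2}{2(t-s)}.
\]
The kernel of $S^*S$ at $(s,y;s',y')$ is uniformly bounded and has fixed compact support. Up to a unimodular constant, its $x$ integral is the Fourier transform of a fixed function at $\pm l(v_j-v_k)(\frac1{t-s}-\frac1{t-s'})$. For $s\ne s'$ this tends to $0$. By dominated convergence, $S^*S\to0$ in Hilbert--Schmidt norm, which proves the claim.

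Now expand $\omega_j\Gamma^0\omega_k$ in its Born series, which converges geometrically and uniformly in $l$. Each term is a product of operators of the form $S$, with $|a|,|b|$ among $\omega$ and the $|V_i^0|^{1/2}$. The terms involving a single velocity sum to $\delta_{jk}\omega_j\Gamma_j^0\omega_j$. Every other term has a factor that tends to zero.
\end{proof}

\subsection{Bound states and the end of the proof}

Let $\psi_0$ be asymptotically orthogonal with $\|\psi_0\|_1=1$. Let $L$ be a large integer. Define
\[
M=\sup_{t\ge L}\varpi(t)\|\psi(t)\|_\infty,\qquad\trip\phi\trip_j=\sup_{l\ge L}\varpi(l)\|\omega_j\phi\|_{L^2([l,l+1]\times\R^n)} .
\]
By \eqref{eq:apriori}, $M<\infty$, and clearly $\trip\psi\trip_j\les M$. Below, $o(1)$ refers to $L\to\infty$, and only the constants $C_L$ depend on $L$. By \eqref{eq:star} and \eqref{eq:weight},
\begin{equation}\label{eq:M}
M\les C_L+\sum_j\trip\psi\trip_j .
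\end{equation}
Fix $j$. Let $P_b,P_c$ be the spectral projections of $H_j$, transported by $\g_{v_j}$.

Let $u$ be a bound state of $H_j$ with eigenvalue $\lambda$, and put $u(t)=\g_{v_j}[e^{-i\lambda t}u]$. By the equation and Definition~\ref{def:ao},
\[
\la\psi(t),u(t)\ra=i\sum_{k\ne j}\int_t^\infty\la V_k\psi(s),u(s)\ra\,ds .
\]
For $t\ge L$ its modulus is at most $M\varpi(t)^{-1}\sum_{k\ne j}\int_L^\infty\|V_ku(s)\|_1\,ds$. By condition 3,
\begin{equation}\label{eq:Pb}
\trip P_b\psi\trip_j=o(1)M .
\end{equation}

For the continuous part, let all Duhamel integrals start at time $L$. By \eqref{eq:D2} with $\chi=\chi_0$, for $t\ge L$ we have $\psi=\psi^{\rm in}-i\Gamma^0W\psi$, where $\|\psi^{\rm in}(t)\|_{L^2+L^\infty}\le C_Lt^{-n/2}$. Rewrite this as
\[
\psi+i\Gamma_j^0W_j\psi=g,\qquad g:=\psi^{\rm in}-i\sum_k(\Gamma^0-\delta_{jk}\Gamma_j^0)W_k\psi .
\]
By Lemma~\ref{lem:sep} and \eqref{eq:weight},
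\[
\sup_{l\ge L}\sum_{l'=L}^ld_{l,l'}(l/l')^{n/2}\les L^{-1/2}+\sum_{h\ge0}\sup_{l'\ge L}d_{l'+h,l'}=o(1).
\]
Hence $\trip g\trip_j\le C_L+o(1)M$. Duhamel's formula gives $(1+i\Gamma_j^0W_j)^{-1}=1-i\Gamma_jW_j$, so
\[
P_c\psi=P_cg-i\Gamma_jP_cW_jg .
\]
The operator $\omega_jP_c\,\omega_j^{-1}$ is bounded on $L^2$. With Lemma~\ref{lem:local} and \eqref{eq:weight} we get $\trip P_c\psi\trip_j\les\trip g\trip_j$. Together with \eqref{eq:M} and \eqref{eq:Pb}, this gives $M\le C_L+o(1)M$. Fix $L$ large and let $T\to\infty$. This proves \eqref{eq:main} for $t\ge L$, and \eqref{eq:apriori} covers $t\le L$. \qed

\section{Counterexamples}

This section proves Theorem~\ref{thm:sharp}.

\subsection{Larger Lorentz spaces}

Let $h=(\log1/|x|)^\eps$. Put $V=\Delta h/2h$ on $0<|x|<\frac14$ and $V=0$ elsewhere. Then $|V|\les\eps|x|^{-2}/\log(1/|x|)$, so $V$ has norm $O(\eps)$ in $L^{3/2,q}$ for each $q>1$. For small $\eps$, $H$ has no eigenvalues. If \eqref{eq:stat} held, then
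\[
(1+iH)^{-2}=\int_0^\infty te^{-t}e^{-itH}\,dt
\]
would map $L^1\cap L^2$ into $L^\infty$. Let $\phi$ be $h$ times a smooth cutoff supported in $|x|<\frac14$ and equal to $1$ near $0$. Then $\phi\in H^1$ and $H\phi\in C_c^\infty(\{0<|x|<\frac14\})$. So $(1+iH)^2\phi\in L^1\cap L^2$, although $\phi$ is unbounded. This proves (a).

\subsection{The Kato class}

As in \cite{GV}, we make one Born term too large. Here it comes from two long thin potentials passing through each other.

Write points of $\R^3$ as $(x,x')\in\R\times\R^2$ with $x'=(x_2,x_3)$. Let $\gamma=1/40$ and
\[
\phi(x')=\operatorname{Re}(x_2+ix_3)^{160}\,\phi_0(|x'|),\qquad0\le\phi_0\in C_c^\infty(0,1),\quad\phi_0\not\equiv0 .
\]
The Bessel function $J_{160}$ is positive on $(0,\sqrt3]$, so $\widehat\phi\not\equiv0$ on the circle $|\xi|^2=3$. Consider $V_\pm=A_\pm(x)\phi(x')$ with $A_\pm\in C_c^\infty(-3L,3L)$ and velocities $\pm e_1$. Then $\|V_\pm\|_{\mathcal K}\les\|A_\pm\|_\infty\log L$. Let $f=e^{-(x^2+|x'|^2)/2}$.

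\begin{lemma}\label{lem:tubes}
The supremum of $L^{3/2}|\la U(2L)f,f\ra|$ over real $A_\pm$ with $\|A_\pm\|_\infty\le L^{-\gamma}$ is unbounded as $L\to\infty$.
\end{lemma}

\begin{proof}
Suppose it is bounded. Dispersion in $x'$ gives $\|1_{|x'|\le1}e^{-itH_0}1_{|x'|\le1}\|_{2\to2}\les\la t\ra^{-1}$. So the $k$th Born term of $\la U(2L)f,f\ra$ is $O((CL^{-\gamma}\log L)^k)$, and the terms with $k>2/\gamma$ sum to $O(L^{-3/2})$. Replace $A_\pm$ by $\zeta_\pm A_\pm$. The other terms form a polynomial of fixed degree that is $O(L^{-3/2})$ for $\zeta_\pm\in[-1,1]$, and so its coefficients are $O(L^{-3/2})$. Let $B$ be the coefficient of $\zeta_+\zeta_-$. By bilinearity, for complex $A_\pm$ as well,
\begin{equation}\label{eq:Bup}
|B(A_+,A_-)|\les L^{-3/2+2\gamma}\|A_+\|_\infty\|A_-\|_\infty .
\end{equation}

Let $f_t=(1+it)^{-d/2}e^{-|\cdot|^2/2(1+it)}$ on $\R^d$, $d=1,2$. Separating variables gives $B=-\sum_\pm\iint B_\perp B_\pm\,ds\,d\tau$ over $s,\tau>0$, $s+\tau<2L$, where
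\begin{align*}
B_\perp&=\int_{\R^2}f_{2L-s-\tau}\,\phi\;e^{-i\tau H_0}[\phi f_s]\,dx',\\
B_\pm&=\int_\R f_{2L-s-\tau}\,A_\mp(x\pm(s+\tau))\;e^{-i\tau H_0}[A_\pm(\cdot\mp s)f_s]\,dx .
\end{align*}
The product of $\phi$ with a radial function has vanishing moments of order less than $160$. Taylor expansion of the factor $e^{-ix'\cdot y'/\tau}$ in the free kernel therefore gives $|B_\perp|\les\la\tau\ra^{-161}$. So for $|A_\pm|\le1$ the region $\tau>L^\gamma$ contributes $O(L^{-3})$.

Put $S(s,x)=\frac{x^2}2\big(\frac1s+\frac1{2L-s}\big)$. Near $(L,L)$, the set where $S_{ss}=S_{xx}$ is a graph $x=LX(s/L)$ with $X(1)=1$ and $X'(1)=0$. Take $(s_0,x_0)$ on it with $|s_0-L|\le cL$, where $c$ is small. In the coordinates $x\mp s$, the second order Taylor polynomial of $S$ at this point has no mixed term. So it equals $-\theta_+(x-s)-\theta_-(x+s)$ for quadratic polynomials $\theta_\pm$. With $\ell=L^{3/5}$ and a fixed bump function $0\le\eta\le1$, set
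\[
A_\pm(y)=e^{i\theta_\pm(y)}\,\eta\big((y-x_0\pm s_0)/\ell\big).
\]
We claim that
\begin{equation}\label{eq:block}
|B(A_+,A_-)|\gtrsim\ell^2L^{-3}.
\end{equation}

Let $\tau\le L^\gamma$. If $|s-s_0|\ge C\ell$, the supports of the two potentials in $B_\pm$ are at distance at least $\ell$. All Sobolev norms of $A_\pm(\cdot\mp s)f_s$ are bounded. Repeated integration by parts in the free kernel shows that this region contributes $O(L^{-3})$.

Now let $|s-s_0|\le C\ell$, and note that $1/\ell\le\ell/L$. Put
\[
k_\pm=\frac{x_0}{s_0}+\theta_\pm'(x_0\mp s_0),\qquad E_\pm'=\frac{x_0^2}{2(2L-s_0)^2}\pm\theta_\mp'(x_0\pm s_0),\qquad E_\pm=E_\pm'-\frac{k_\pm^2}2 .
\]
The functions $A_\pm(\cdot\mp s)f_s$ and $f_{2L-s-\tau}A_\mp(\cdot\pm(s+\tau))$ have $L^2$ norm $O((\ell/L)^{1/2})$. Applying $H_0-k_\pm^2/2$ to the first, or $\partial_\tau-iE_\pm'$ to the second, gains a factor $\ell/L$. Hence
\begin{gather*}
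B_\pm=e^{i\tau E_\pm}B_0(s)+O(\tau\ell^2/L^2),\qquad B_0(s):=\int f_{2L-s}f_s\,A_+(x-s)A_-(x+s)\,dx,\\
B_\perp=-\frac{\la e^{-i\tau H_0}\phi,\phi\ra+O(\ell/L)}{s_0(2L-s_0)} .
\end{gather*}
On the support of the integrand of $B_0$, $f_{2L-s}f_s$ equals $(1+o(1))e^{iS}$ times a constant of size $L^{-1}$. There also $S+\theta_++\theta_-=O(\ell^3/L^2)=o(1)$. Thus $|\int B_0\,ds|\sim\ell^2/L$, and
\[
|B|\sim\ell^2L^{-3}\Big|\sum_\pm\int_0^\infty e^{i\tau E_\pm}\la e^{-i\tau H_0}\phi,\phi\ra\,d\tau+o(1)\Big| .
\]
The real part of the sum is $\pi\sum_\pm\varrho(E_\pm)$, where $\varrho\ge0$ is the continuous spectral density of $\phi$ for $H_0$. At $(s_0,x_0)=(L,L)$ we have $\theta_\pm'=-1$, $k_\pm=0$ and $E_-=\frac32$. Since $\varrho(\frac32)>0$, \eqref{eq:block} follows for small $c$.

Choose $\sim L/\ell$ points on the graph, spaced so that the corresponding functions $A_+^\nu$ have disjoint supports, and likewise the $A_-^\nu$. Multiply each $A_+^\nu$ by a unimodular constant so that $B(A_+^\nu,A_-^\nu)>0$. Apply \eqref{eq:Bup} to $A_\pm=\sum r_\nu A_\pm^\nu$ and average over independent signs $r_\nu$. We get
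\[
L^{-7/5}=(L/\ell)\,\ell^2L^{-3}\les L^{-3/2+1/20},
\]
which is false for large $L$.
\end{proof}

The lemma provides $L_\nu\to\infty$ and real $V_\pm^\nu\in C_c^\infty$, with propagators $U_\nu$, such that $L_\nu^{3/2}|\la U_\nu(2L_\nu)f,f\ra|\to\infty$. After passing to a subsequence, $\sum_\nu(\|V_\pm^\nu\|_{\mathcal K}+\|V_\pm^\nu\|_\infty)$ is as small as we wish. Put $V_\pm=\sum_\nu V_\pm^\nu(\cdot-y_\nu)$. Choose the $y_\nu$ inductively so far apart that, for $\mu\ne\nu$,
\[
\sum_\pm\int_0^{2L_\nu}\|V_\pm^\mu(\cdot+y_\nu-y_\mu\mp te_1)\,U_\nu(t)f\|_2\,dt\le2^{-\mu}L_\nu^{-3/2}.
\]
By Duhamel's formula, $U(2L_\nu)[f(\cdot-y_\nu)]$ differs from the translate of $U_\nu(2L_\nu)f$ by $O(L_\nu^{-3/2})$ in $L^2$. This proves (b).

\subsection{Capture by a bound state}

Choose $V_1\in C_c^\infty$ satisfying condition 2, such that $H_1$ has exactly one normalized real bound state $u$, with eigenvalue $\lambda$. Take $v_1=0$. By Jensen and Kato~\cite{JK}, for a suitable $f\in C_c^\infty$,
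\begin{equation}\label{eq:JK}
e^{-itH_1}P_cf=c\,t^{-3/2}g_0+o(t^{-3/2})\quad\text{in }\la x\ra^3L^2,
\end{equation}
where $c\ne0$ and $g_0$ is the real solution of $H_1g_0=0$ tending to $1$ at infinity. Choose a real $\phi\in C_c^\infty(\R^2)$ and $k>0$ with $\int e^{ikx_1}\phi(x')g_0u\,dx\ne0$. Set
\[
V_2=\eps\la x_1\ra^{-\beta}\cos(kx_1)\,\phi(x'),\qquad v_2=(|\lambda|/k)\,e_1 .
\]
Fix $r$ with $1/\beta<r<6/5$. Then $V_2$ has norm $O(\eps)$ in $L^r\cap L^\infty\subset L^{3/2,1}$. For small $\eps$, $H_2$ satisfies condition 2 and has no bound states.

Write $V_2(t)=V_2(\cdot-v_2t)$ and let $\Theta'(t)=\lambda+\la V_2(t)u,u\ra$. The function $\psi=\varphi+a(t)u$ solves \eqref{eq:model} if
\begin{align*}
a(t)&=i\int_t^\infty e^{i(\Theta(s)-\Theta(t))}\la V_2(s)\varphi(s),u\ra\,ds,\\
\varphi(t)&=e^{-itH_1}P_cf-i\int_0^te^{-i(t-s)H_1}P_cV_2(s)\big(\varphi(s)+a(s)u\big)\,ds .
\end{align*}
Suppose that $\sup_t(\|\varphi(t)\|_2+\la t\ra^{3/2}\|\varphi(t)\|_{L^2+L^\infty})\le1$, and put $\sigma=\frac32-\frac3{r'}>1$. We have $\|V_2(s)u\|_{L^1\cap L^2}\les\eps\la s\ra^{-\beta}$, so $|a(t)|\les\eps\la t\ra^{-1/2-\beta}$. Interpolation gives $\|\varphi(s)\|_{L^2+L^{r'}}\les\la s\ra^{-\sigma}$. Hence
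\[
\|V_2(s)\psi(s)\|_{L^r\cap L^2}\les\eps\la s\ra^{-3/2},\qquad\|V_2(s)\psi(s)\|_1\les\eps\la s\ra^{-\sigma}.
\]
In the Duhamel integral use unitarity for $t-s\le1$. Otherwise use \eqref{eq:stat} for $s\le t/2$, and its consequence $\|e^{-i\tau H_1}P_c\|_{r\to r'}\les\tau^{-\sigma}$ for $s\ge t/2$. The integral is then $O(\eps)$ in the norm imposed on $\varphi$. So for small $\eps$ the system has a solution, with $\varphi=e^{-itH_1}P_cf+O(\eps)$ in that norm. The datum $P_cf+a(0)u$ lies in $L^1\cap L^2$ and is asymptotically orthogonal.

We have $\la V_2(s)u,u\ra=s^{-\beta}\operatorname{Re}(c'e^{i\lambda s})+O(s^{-1-\beta})$, so $\Theta(s)-\lambda s$ converges as $s\to\infty$. By \eqref{eq:JK},
\[
\la V_2(s)\varphi(s),u\ra=\eps s^{-3/2-\beta}\big(c_1e^{-i\lambda s}+c_2e^{i\lambda s}+o(1)+O(\eps)\big),
\]
with $c_1\ne0$ independent of $\eps$. In the integral for $a(t)$, the term with $c_1$ does not oscillate, and the term with $c_2$ contributes $o(t^{-1/2-\beta})$. For small $\eps$ and large $t$ it follows that
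\[
\|u\|_1\|\psi(t)\|_\infty\ge|a(t)|\gtrsim\eps\,t^{-1/2-\beta}.
\]
This proves (c). \qed

\begin{thebibliography}{CCV2}

\bibitem[Be]{Be} Beceanu, M. {\em New estimates for a time-dependent Schr\"odinger equation.} Duke Math. J. 159 (2011), 417--477.

\bibitem[BG]{BG} Beceanu, M., Goldberg, M. {\em Schr\"odinger dispersive estimates for a scaling-critical class of potentials.} Comm. Math. Phys. 314 (2012), 471--481.

\bibitem[Ca]{Ca} Cai, K. {\em Fine properties of charge transfer models.} arXiv:math-ph/0311048.

\bibitem[Car]{Car} Carleson, L. {\em On convergence and growth of partial sums of Fourier series.} Acta Math. 116 (1966), 135--157.

\bibitem[CCV1]{CCV1} Cardoso, F., Cuevas, C., Vodev, G. {\em Dispersive estimates for the Schr\"odinger equation in dimensions four and five.} Asymptot. Anal. 62 (2009), 125--145.

\bibitem[CCV2]{CCV2} Cardoso, F., Cuevas, C., Vodev, G. {\em High frequency dispersive estimates for the Schr\"odinger equation in high dimensions.} Asymptot. Anal. 71 (2011), 207--225.

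\bibitem[Ch]{Ch} Chen, G. {\em Strichartz estimates for charge transfer models.} arXiv:1507.07644.

\bibitem[CM]{CM} Chen, G., Moutinho, A. {\em Scattering theory and dispersive estimates for general 1d charge transfer models.} arXiv:2510.11807.

\bibitem[DSY]{DSY} Deng, Q., Soffer, A., Yao, X. {\em Endpoint Strichartz estimates for charge transfer Hamiltonians.} arXiv:1507.03870.

\bibitem[EG]{EG} Erdo\u gan, M. B., Green, W. R. {\em Dispersive estimates for the Schr\"odinger equation for $C^{\frac{n-3}2}$ potentials in odd dimensions.} Int. Math. Res. Not. (2010), 2532--2565.

\bibitem[Gp]{Gp} Gripenberg, G. {\em Asymptotic behaviour of resolvents of abstract Volterra equations.} J. Math. Anal. Appl. 122 (1987), 427--438.

\bibitem[Gr]{Gr} Graf, G. M. {\em Phase space analysis of the charge transfer model.} Helv. Phys. Acta 63 (1990), 107--138.

\bibitem[GV]{GV} Goldberg, M., Visan, M. {\em A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions.} Comm. Math. Phys. 266 (2006), 211--238.

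\bibitem[Hu]{Hu} Hunt, R. A. {\em On the convergence of Fourier series.} In: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem[IJ]{IJ} Ionescu, A. D., Jerison, D. {\em On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials.} Geom. Funct. Anal. 13 (2003), 1029--1081.

\bibitem[IS]{IS} Ionescu, A. D., Schlag, W. {\em Agmon--Kato--Kuroda theorems for a large class of perturbations.} Duke Math. J. 131 (2006), 397--440.

\bibitem[JK]{JK} Jensen, A., Kato, T. {\em Spectral properties of Schr\"odinger operators and time-decay of the wave functions.} Duke Math. J. 46 (1979), 583--611.

\bibitem[JSS]{JSS} Journ\'e, J.-L., Soffer, A., Sogge, C. D. {\em Decay estimates for Schr\"odinger operators.} Comm. Pure Appl. Math. 44 (1991), 573--604.

\bibitem[KRS]{KRS} Kenig, C. E., Ruiz, A., Sogge, C. D. {\em Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators.} Duke Math. J. 55 (1987), 329--347.

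\bibitem[KT]{KT} Keel, M., Tao, T. {\em Endpoint Strichartz estimates.} Amer. J. Math. 120 (1998), 955--980.

\bibitem[Mi]{Mi} Mizutani, H. {\em Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications.} Anal. PDE 13 (2020), 1333--1369; arXiv:1609.03253.

\bibitem[Pr]{Pr} Pr\"uss, J. {\em Evolutionary Integral Equations and Applications.} Birkh\"auser, Basel, 1993.

\bibitem[RS]{RS} Rodnianski, I., Schlag, W. {\em Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials.} Invent. Math. 155 (2004), 451--513.

\bibitem[RSS]{RSS} Rodnianski, I., Schlag, W., Soffer, A. {\em Dispersive analysis of charge transfer models.} Comm. Pure Appl. Math. 58 (2005), 149--216.

\bibitem[Si]{Si} Simon, B. {\em Schr\"odinger semigroups.} Bull. Amer. Math. Soc. 7 (1982), 447--526.

\bibitem[SW]{SW} Soffer, A., Wu, X. {\em $L^p$ boundedness of the scattering wave operators of Schr\"odinger dynamics with time-dependent potentials and applications, Part I.} Trans. Amer. Math. Soc. 378 (2025), 4437--4507.

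\bibitem[Ya1]{Ya1} Yajima, K. {\em The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators.} J. Math. Soc. Japan 47 (1995), 551--581.

\bibitem[Ya2]{Ya2} Yajima, K. {\em A multichannel scattering theory for some time dependent Hamiltonians, charge transfer problem.} Comm. Math. Phys. 75 (1980), 153--178.

\end{thebibliography}
\end{document}
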